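\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Classification of sparse sets with few special directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $S\subseteq\Fp^d$ have $np$ points. We prove that if the proportion of special directions of $S$ is at most $2/3-1/\sqrt p-22n/p$, then $S$ is a disjoint union of lines and homothetic copies of one Lov\'asz--Schrijver set. This extends the theorems of R\'edei--Megyesi, Lov\'asz--Schrijver and G\'acs from sets of $p$ points to sets of up to $cp^2$ points, in every dimension. In particular, a set of $np$ points in the plane cannot have more than $(p+3)/2$ but at most $2p/3-\sqrt p-22n$ special directions. The constant $2/3$ is best possible, and so is the order $p^2$ of the admissible sizes. The main step is a classification of the sparse sets whose power sums vanish up to a degree slightly above $p/3$: they are disjoint unions of lines, parabolas and Lov\'asz--Schrijver sets.
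\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $d\ge2$, and let $S\subseteq\Fp^d$ be a set of cardinality $np$, where $n$ is a positive integer. For $0\ne u\in\Fp^d$ the \emph{projection function} of $S$ is
\[
 \pi_{u,S}(t)=\#\{z\in S:\ip uz=t\},\qquad t\in\Fp .
\]
By a \emph{direction} we mean a class $u^\perp$ of parallel hyperplanes. It is \emph{non-special} if $\pi_{u,S}$ is the constant $n$, and \emph{special} if it is not. We write $\sigma(S)$ for the proportion of directions that are special. When $d=2$ and $n=1$, a direction is special exactly if it is determined by two points of $S$.

Three classical theorems describe this last case. R\'edei and Megyesi \cite{redei} proved that a set of $p$ points in $\Fp^2$ which is not a line determines at least $(p+3)/2$ directions. Lov\'asz and Schrijver \cite{LS} found all sets attaining the bound. They are the sets
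\[
 X(z;v,v')=\{z+t^2v:t\in\Fp\}\cup\{z+t^2v':t\in\Fp\},
\]
where $v$ and $v'$ are linearly independent. In any dimension we call such a set a \emph{cross} with \emph{centre} $z$. Finally, G\'acs \cite{gacs} proved that a set of $p$ points in the plane which is neither a line nor a cross determines at least $\lfloor 2(p-1)/3\rfloor+1$ directions.

These results can also be read as uncertainty principles, see \cite{BL}. The complex Fourier transform $\widehat{\one_S}$ vanishes at $u\neq0$ if and only if $u^\perp$ is non-special. Hence $\sigma(S)$ is the density of the support of $\widehat{\one_S}$ among the nonzero frequencies.

The study of larger planar sets was started by Ghidelli \cite{ghidelli}. He showed that a set of $np$ points is a union of parallel lines or has at least $(p+n+2)/(n+1)$ special directions. He also observed that a cross together with some parallel lines has $(p+3)/2$ special directions, and asked whether better constructions exist. Kiss and Somlai \cite{KS} discovered that the triangle $\{(x,y):0\le y<x\le p-1\}$ has only three special directions, and they classified the sets with at most three. This classification was carried over to translation planes in \cite{ACW}. Ghidelli, Kiss and Somlai \cite{GKS} proved that the number $k$ of special directions of a subset of $\Fp^2$ never satisfies $4\le k\le \sqrt p/(16+8\log p)$, and Wang \cite{Wang} classified the sets with $k=4$.

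For $n\ge2$, none of these results describes the sets whose number of special directions is of order $p$, which is the range of the three classical theorems. The closing section of \cite{KS} asks about gaps in the number of special directions and points to the gaps of R\'edei and G\'acs as the model. We consider the following form of the problem.

\begin{question}\label{q:main}
Do the classification of Lov\'asz and Schrijver and the gap of G\'acs persist for sets with many more than $p$ points?
\end{question}

We show that they do for all sizes up to a constant multiple of $p^2$, and in every dimension. A \emph{homothetic copy} of $X$ is a set $z+aX$ with $a\in\Fp^\times$.

\begin{theorem}\label{thm:main}
Let $S\subseteq\Fp^d$ have $np$ points, and suppose that
\begin{equation}\label{eq:hyp}
 \sigma(S)\le \frac23-\frac1{\sqrt p}-\frac{22n}{p}.
\end{equation}
Then there is a cross $X$ such that $S$ is a disjoint union of $n$ sets, each of which is a line or a homothetic copy of $X$. If only lines occur, then $\sigma(S)\le n/p$. Otherwise $|\sigma(S)-1/2|\le5n/p$.
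\end{theorem}

In the plane the count can be made more precise.

\begin{corollary}\label{cor:plane}
Let $S\subseteq\Fp^2$ have $np$ points and $k\le 2p/3-\sqrt p-22n$ special directions. Then $S$ is a union of parallel lines, or
\[
 \frac{p+3-n}2\le k\le\frac{p+3}2 .
\]
\end{corollary}

For $n=1$ and large $p$ we recover the three classical theorems, with a loss of $\sqrt p+O(1)$ in that of G\'acs.

\begin{remark}
Theorem~\ref{thm:main} also applies to multiple tilings. Let $p>2500$, and let $S,T\subseteq\Fp^2$ be nonempty sets of at most $p^2/150$ points such that $\one_S*\one_T$ is constant. No direction is special for both sets, so one of them has $\sigma\le1/2$. That set satisfies \eqref{eq:hyp}, and it is therefore a disjoint union of lines and homothetic crosses.
\end{remark}

We deduce Theorem~\ref{thm:main} from a statement that involves only congruences. Let $K$ be the algebraic closure of $\Fp$. Call a function $w\colon\Fp^d\to K$ \emph{$J$-null} if
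\[
 \sum_{z\in\Fp^d}w(z)f(z)=0\qquad\text{for all }f\in K[x_1,\dots,x_d]\text{ with }\deg f\le J,
\]
and call a set $J$-null if its characteristic function is. A \emph{parabola} is a set $\{z+tv+t^2v':t\in\Fp\}$ with $v,v'\in\Fp^d$ linearly independent. Lines, parabolas and crosses are $(p-3)/2$-null. The next theorem says that there is nothing else until the degree drops to about $p/3$.

\begin{theorem}\label{thm:null}
Let $S\subseteq\Fp^d$ be a $J$-null set of $np$ points, where
\[
 \frac p3+\sqrt p+20n\le J\le p .
\]
Then $S$ is a disjoint union of $n$ sets, each of which is a line, a parabola or a cross.
\end{theorem}

In Section~\ref{sec:curves} we cover a null set by curves of total degree less than $3n$ and show that every curve carries many points. The St\"ohr--Voloch theorem then leaves only lines and conics. The idea of placing a set of $p$ points on a curve of small degree comes from G\'acs \cite{gacs} and Ball--G\'acs \cite{BG}. Here the degree may be of order $p$, so every estimate has to be linear in it.

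Section~\ref{sec:twovalued} determines the polynomials of degree less than $2p/3$ that can describe the trace of $S$ on one line. The proof uses a differential identity in the spirit of R\'edei's work on lacunary polynomials, and it tolerates a number of exceptional points proportional to $p$. Theorem~\ref{thm:null} is proved in Section~\ref{sec:null}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:plane} in Section~\ref{sec:projection}. Section~\ref{sec:examples} shows in what sense the results are sharp.

Condition \eqref{eq:hyp} forces $n<p/33$. We do not settle the case of dense sets, where the triangle shows that new examples appear.

\section{Null sets and algebraic curves}\label{sec:curves}

By a \emph{curve} we mean an irreducible closed curve in $K^d$. Its \emph{rational points} are its points in $\Fp^d$.

We use the following standard property of projections. Let $\Gamma_1,\dots,\Gamma_s$ be curves and let $F\subset K^d$ be finite. A general linear map $\varphi\colon K^d\to K^2$
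\begin{itemize}
\item is injective on $F$,
\item restricts on each $\Gamma_i$ to a finite birational map onto a plane curve $G_i=0$ of the same degree, and
\item sends no point of $F\setminus\Gamma_i$ to that plane curve.
\end{itemize}
Indeed, enlarge $F$ so that it contains a smooth point of every $\Gamma_i$. It is then enough that $\ker\varphi$ meets the closed cones generated by $F-F$ and by the sets $\Gamma_i-z$, $z\in F$, only at the origin. These cones have dimension at most two.

Let $e_i=\deg\Gamma_i$ and $e=\sum e_i$. Taking $F=\Fp^d$, we obtain polynomials $B_i=\prod_{j\ne i}G_j\circ\varphi$ such that, for $z\in\Fp^d$,
\begin{equation}\label{eq:B}
 \deg B_i\le e-e_i,\qquad B_i(z)=0\iff z\in\Gamma_j\text{ for some }j\ne i .
\end{equation}

\subsection{Covering a null set by curves}

A null set satisfies the Cayley--Bacharach condition. It is a known principle that small sets with this property lie on curves of low degree, see \cite{EP,BGM,Picoco,Banerjee}. We need it with explicit linear bounds in characteristic $p$, so we give a proof. The use of a flat part of the Hilbert function follows \cite{BGM}, and the commuting operators are borrowed from flat extension theorems such as \cite{LM}. The only input is a special case of Green's hyperplane restriction theorem.

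\begin{theorem}[Green, see {\cite[Theorem~4.2.12]{BH}}]\label{thm:green}
Let $A=\bigoplus_{t\geq0} A_t$ be a standard graded $K$-algebra. If $\dim A_t\le t$ for some $t\ge1$, then $A_t=\lambda A_{t-1}$ for a general $\lambda\in A_1$.
\end{theorem}

\begin{proposition}\label{prop:cover}
Let $S\subseteq\Fp^d$ be a $J$-null set of $np$ points, where $n\le p/3$ and $J\ge p/3+8n$. Then $S$ is contained in a union of curves of total degree less than $3n$.
\end{proposition}

\begin{proof}
Let $\cF_t\subseteq K^S$ consist of the restrictions to $S$ of the polynomials of degree at most $t$. Put $A_t=\cF_t/\cF_{t-1}$ and $h(t)=\dim A_t$. Then $\bigoplus A_t$ is a standard graded algebra, and $\sum_t h(t)=np$.

Let $t_0$ be the least $t\geq 0$ with $h(t)\le t$. By Theorem~\ref{thm:green} there is a linear form $\lambda$ with $A_t=\lambda A_{t-1}$ for $t=t_0$, and hence for all $t\ge t_0$. So $h$ is nonincreasing from $t_0$ on. It follows that $h(i)\ge\min\{i+1,h(t)\}$ whenever $i\le t$.

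Put $t_1=\lceil p/3\rceil+2n$, and note that $t_1\ge3n$. If $h(t_1)\ge3n$, then
\[
 np\ge\sum_{i=0}^{t_1}\min\{i+1,3n\}=3n(t_1+1)-\binom{3n}2>np,
\]
which is absurd. Thus $h(t_1)<3n$ and $t_1\ge t_0$. The values $h(t_1),h(t_1+2),\dots,h(t_1+6n)$ cannot be strictly decreasing. Hence there is $j$ with $t_1\le j\le t_1+6n-2\le J$ and
\[
 h(j)=h(j+1)=h(j+2)<3n .
\]
Choose $V$ with $\cF_j=\cF_{j-1}\oplus V$. Multiplication by $\lambda$ gives bijections $A_j\to A_{j+1}\to A_{j+2}$, so
\[
 \cF_{j+2}=\cF_{j-1}\oplus V\oplus\lambda V\oplus\lambda^2V .
\]

We now continue this decomposition formally. Let
\[
 M=\cF_{j-1}\oplus V\oplus\tau V\oplus\tau^2V\oplus\cdots,
\]
where each $\tau^aV$ is a copy of $V$. For $t\ge j$ let $M_t$ be the sum of the terms up to $\tau^{t-j}V$. Let $\tau$ act on $M$ by multiplying $\cF_{j-1}$ by $\lambda$ and shifting the other terms. Then $\cF_j$ generates $M$ over $K[\tau]$. Replacing $\tau$ by $\lambda$ defines a linear map $\rho\colon M\to K^S$ with $\rho\tau=\lambda\rho$. It identifies $M_t$ with $\cF_t$ for $j\le t\le j+2$.

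For a linear form $x$ define an operator $T_x$ on $M$ as follows. On $\cF_j$ it is multiplication by $x$, with values in $\cF_{j+1}=M_{j+1}$. For $v\in V$ put $T_x(\tau^av)=\tau^aT_xv$. Then $T_x$ commutes with $\tau$: this holds on $\tau^aV$ by definition, and on $\cF_{j-1}$ both products are multiplication by $x\lambda$. We also have
\[
 \rho T_x=x\rho,\qquad T_xM_t\subseteq M_{t+1},\qquad T_\lambda=\tau .
\]
For two linear forms $x,y$, the operator $T_xT_y-T_yT_x$ maps $\cF_j$ into $M_{j+2}\cap\ker\rho=0$. It commutes with $\tau$, so it is zero.

Thus $M$ is a module over $K[x_1,\dots,x_d]$, and it is generated by the constant function $1$. Hence $M\cong K[x_1,\dots,x_d]/\mathfrak a$ for an ideal $\mathfrak a$, and $\rho$ is restriction to $S$. In particular, $S$ lies in the zero set of $\mathfrak a$. The polynomials of degree at most $t$ map into $M_t$, which has dimension $h(j)t+O(1)$ as $t\to\infty$. So the zero set of $\mathfrak a$ consists of curves of total degree at most $h(j)$ and finitely many isolated points.

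Suppose that $z\in S$ is one of the isolated points. The corresponding idempotent $\varepsilon\in M$ generates a finite-dimensional submodule, and $\rho(\varepsilon)=\one_{\{z\}}$. The images of an element of $M\setminus\cF_{j-1}$ under the powers of $\tau$ are linearly independent, so $\varepsilon\in\cF_{j-1}$. Then some polynomial of degree less than $J$ has sum $1$ over $S$. This contradicts the assumption that $S$ is $J$-null.
\end{proof}

The next lemma shows that a curve which is needed in such a covering contains many points.

\begin{lemma}\label{lem:many}
Let $\Gamma_1,\dots,\Gamma_s$ be distinct curves of degrees $e_1,\dots,e_s$, and let $e=\sum e_i\le J$. Let $w$ be a $J$-null function supported on their union. Let $S_i$ be the set of points in the support of $w$ that lie on no $\Gamma_j$ with $j\neq i$. If $S_i\ne\emptyset$, then
\[
 |S_i|\ge e_i(J-e+3).
\]
\end{lemma}

\begin{proof}
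Put $r=J-e+e_i$. By \eqref{eq:B}, the function $B_iw$ is $r$-null and has support $S_i$. Hence the points of $\varphi(S_i)$ impose dependent conditions on plane curves of degree $r$.

Let $C$ be the projective closure of $\varphi(\Gamma_i)$, and let $\mathcal I\subset\mathcal O_C$ be the ideal sheaf of $\varphi(S_i)$. Every section of $\mathcal O_C(r)$ is the restriction of a form of degree $r$, so $H^1(C,\mathcal I(r))\ne0$. Serre duality gives a nonzero map $\mathcal I(r)\to\omega_C=\mathcal O_C(e_i-3)$. Since $C$ is integral, this map is injective and its cokernel has finite support. Comparing Euler characteristics, we get $e_ir-|S_i|\le e_i(e_i-3)$, which is the assertion.
\end{proof}

\subsection{Rational points}

The Hasse--Weil bound is too weak for curves whose degree exceeds $\sqrt p$. We use the following theorem instead.

\begin{theorem}[St\"ohr--Voloch {\cite[Corollary~1.8, Proposition~2.1, Theorem~2.13]{SV}}]\label{thm:SV}
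Let $C$ be a smooth, absolutely irreducible projective curve of genus $g$ over $\Fp$. Suppose that $C$ has a base-point-free linear system over $\Fp$ of dimension $r$ and degree $D<p$. Then
\[
 |C(\Fp)|\le\frac{(\nu_1+\dots+\nu_{r-1})(2g-2)+(p+r)D}{r}
\]
for some integers $1\le\nu_1<\dots<\nu_{r-1}\le r$.
\end{theorem}

\begin{lemma}\label{lem:rational}
Let $\Gamma$ be a curve of degree $m<p/3$ with more than $m(p/3+\sqrt p+11m/2)$ rational points. Then $\Gamma$ is a line or a conic defined over $\Fp$.
\end{lemma}

\begin{proof}
If $\Gamma$ were not defined over $\Fp$, its rational points would also lie on its Frobenius conjugate, and there would be at most $m^2$ of them. So $\Gamma$ is defined over $\Fp$. Let $C$ be its smooth projective model, let $g$ be the genus of $C$, and let $\delta$ be the number of singular points of $\Gamma$. A general projection to the plane shows that $g+\delta\le\binom{m-1}2$. The curve $\Gamma$ has at most $|C(\Fp)|+\delta$ rational points.

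If $m=3$, the Hasse--Weil bound shows that this number is at most $p+1+2\sqrt p$, contrary to the assumption.

If $m\ge4$, the plane image of $\Gamma$ lies on no cubic. Hence some ten monomials of degree at most $3$ are linearly independent on $\Gamma$. After removing base points, they define a linear system on $C$ over $\Fp$ with $r=9$ and $D\le3m<p$. In Theorem~\ref{thm:SV} we have $\sum\nu_i\le44$ and $2g-2\le m(m-3)$. Therefore
\[
 |C(\Fp)|+\delta\le\frac{44}9m(m-3)+\frac{(p+9)m}3+\frac{m^2}2\le m\Bigl(\frac p3+\frac{11m}2\Bigr),
\]
again contrary to the assumption.
\end{proof}

\section{Two-valued polynomials with exceptional points}\label{sec:twovalued}

Let $W\in K[t]$ be nonzero of degree $D\le p-1$. Then $\sum_{t\in\Fp}W(t)t^{p-1-D}$ is the negative of the leading coefficient of $W$. Consequently,
\begin{equation}\label{eq:degree}
 \sum_{t\in\Fp}W(t)t^a=0\quad(0\le a\le r)\qquad\Longrightarrow\qquad\deg W<p-1-r .
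\end{equation}

In the next lemma $W/B$ takes only the values $0$ and $1$ on $\Fp$, except at the zeros of $B$, where nothing is assumed about it.

\begin{lemma}\label{lem:twovalued}
Let $W,B\in K[t]$ be nonzero, with $\deg W<2p/3$ and $\deg B\le p/6$. Suppose that $W(t)\in\{0,B(t)\}$ for every $t\in\Fp$. Then $W=B$, or
\[
 W=\frac{1\pm(t-a)^{(p-1)/2}}2\,B\qquad\text{for some }a\in\Fp .
\]
\end{lemma}

\begin{proof}
Write $W(W-B)=(t^p-t)U$ with $U\in K[t]$. If $U=0$, then $W=B$. Assume that $U\ne0$, and put $m=\deg U$ and $Y=2W-B$. Then
\begin{equation}\label{eq:Y}
 Y^2=B^2+4(t^p-t)U .
\end{equation}
Thus $\deg Y=(p+m)/2$. Since $\deg Y<2p/3$, we get $m<p/3$.

Differentiating \eqref{eq:Y} gives
\[
 2YY'=2BB'-4U+4(t^p-t)U' .
\]
We multiply this equation by $U$ and subtract it from $U'$ times \eqref{eq:Y}. The terms containing $t^p-t$ cancel, and we obtain
\begin{equation}\label{eq:key}
 Y(YU'-2Y'U)=B^2U'-2BB'U+4U^2 .
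\end{equation}
The right-hand side has degree at most $m+p/3$. This is less than $(p+m)/2=\deg Y$, because $m<p/3$. As the right-hand side is divisible by $Y$, it is zero. In other words,
\[
 \Bigl(\frac{B^2}U\Bigr)'=4 .
\]
So $B^2/U-4t$ is a rational function of $t^p$. Its numerator and denominator have degree less than $p$, hence it is a constant $-4a$ with $a\in K$. Now \eqref{eq:Y} becomes
\[
 \Bigl(\frac YB\Bigr)^2=1+\frac{t^p-t}{t-a}=\frac{t^p-a}{t-a}.
\]
A square has no simple pole, so $a^p=a$. Then $(Y/B)^2=(t-a)^{p-1}$, and the lemma follows.
\end{proof}

\section{The structure of null sets}\label{sec:null}

In this section we prove Theorem~\ref{thm:null}. Its hypothesis gives $n<p/30$, and in particular $p>30$. We write $\chi$ for the quadratic character of $\Fp$, with $\chi(0)=0$.

By Proposition~\ref{prop:cover}, the set $S$ is covered by distinct curves $\Gamma_1,\dots,\Gamma_s$ whose degrees $e_i$ have sum
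\[
 e<3n<p/10 .
\]
We discard curves until none is superfluous. Then each set $S_i=S\setminus\bigcup_{j\ne i}\Gamma_j$ is nonempty, and Lemma~\ref{lem:many} gives
\[
 |S_i|\ge e_i(J-e+3)>e_i\Bigl(\frac p3+\sqrt p+17n\Bigr)>e_i\Bigl(\frac p3+\sqrt p+\frac{11e_i}2\Bigr).
\]
By Lemma~\ref{lem:rational}, every $\Gamma_i$ is a line or a conic defined over $\Fp$.

\subsection{The trace on one curve}

Fix $i$, take $B_i$ from \eqref{eq:B}, and put $r=J-e>p/3$. The function $B_i\one_S$ is $r$-null and has support $S_i$. In each case below we parametrize the rational points of $\Gamma_i$ as $z(t)$ and put
\[
 B(t)=B_i(z(t)),\qquad W(t)=B(t)\one_S(z(t)).
\]
Then $W$ is a nonzero function, and $W^2=BW$ at every value of the parameter.

\smallskip
\emph{Ellipses and hyperbolas.} Suppose that $\Gamma_i$ is a conic with two points at infinity. Then we may take $z(t)=z_0+tv+t^{-1}v'$ with independent $v,v'\in K^d$, where $t$ runs over the $N$-th roots of unity in $K$ and $N=p\pm1$. Every function on this group is a unique linear combination of the powers $t^a$, $a\in\mathbb Z/N\mathbb Z$. Let $\|a\|$ denote the distance from $a$ to $N\mathbb Z$.

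Both $t$ and $t^{-1}$ are restrictions of affine functions, so $\sum_tW(t)t^a=0$ for $|a|\le r$. Thus $W$ involves only exponents with $r<a<N-r$. It follows that $W^2$ involves only exponents with $\|a\|<N-2r$. On the other hand, the exponents of $B$ satisfy $\|a\|\le e$, so those of $BW$ satisfy $\|a\|>r-e$. These two ranges are disjoint, since $3r-e=3J-4e>p+1$. Hence $W^2=BW=0$, a contradiction. This case does not occur.

\smallskip
\emph{Parabolas.} Let $z(t)=z_0+tv+t^2v'$, $t\in\Fp$, and regard $W$ as a polynomial of degree at most $p-1$. Both $t$ and $t^2$ are restrictions of affine functions, so $\sum_tW(t)t^a=0$ for $0\le a\le2r$. By \eqref{eq:degree} we have $\deg W<p/3$, and also $\deg B\le2e<p/3$. The polynomial $W(W-B)$ has $p$ roots and degree less than $p$, so $W=B$.

\smallskip
\emph{Lines.} Let $z(t)=z_0+tv$, $t\in\Fp$. Now \eqref{eq:degree} gives $\deg W<2p/3$, and $\deg B\le e<p/6$. By Lemma~\ref{lem:twovalued}, either $W=B$, or $W(t)=\frac12(1\pm\chi(t-a))B(t)$ for some $a\in\Fp$.

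\smallskip
If $W=B$, let $g_i$ be the characteristic function of the set of rational points of $\Gamma_i$. In the remaining case put
\[
 g_i(z(t))=\frac{1\pm\chi(t-a)}2,
\]
and let $g_i$ vanish off $\Gamma_i$. We then call $g_i$ a \emph{half-line} with \emph{vertex} $z(a)$. In all cases $g_i$ is a real function with values in $\{0,\frac12,1\}$, and it takes the value $\frac12$ only at a vertex. We have shown that
\begin{equation}\label{eq:private}
 2\cdot\one_S(z)\equiv2g_i(z)\pmod p
\end{equation}
at every rational point $z$ that lies on $\Gamma_i$ and on no other $\Gamma_j$.

\subsection{The intersection points}

It remains to control the points that lie on several curves.

\begin{lemma}\label{lem:glue}
We have $\one_S=g_1+\dots+g_s$ as real functions on $\Fp^d$.
\end{lemma}

\begin{proof}
The function $w=2(\one_S-\sum g_i)$ is integer-valued, and $|w|\le2s<p$. It is therefore enough to prove that $w$ vanishes modulo $p$.

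Let $f$ be a polynomial of degree at most $(p-3)/2$. Modulo $p$, the function $2g_i(z(t))f(z(t))$ is a polynomial in $t$ of degree at most $p-2$, so its sum over $\Fp$ is zero. Hence $w$, reduced modulo $p$, is $\lfloor p/3\rfloor$-null.

Suppose that $w\neq0$. Apply Lemma~\ref{lem:many} to a minimal subfamily of the $\Gamma_i$ covering the support of $w$. It shows that some $\Gamma_i$ contains at least $\lfloor p/3\rfloor-e+3>2e$ points of the support. By \eqref{eq:private}, each of these points lies on a second curve. So each of them gives a root of $B_i(z(t))$. This is a nonzero polynomial of degree at most $2e$, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
The functions $g_i$ are nonnegative, and by Lemma~\ref{lem:glue} their sum takes only the values $0$ and $1$. Hence the vertex of a half-line is the vertex of exactly one other half-line. These two half-lines lie on different lines, so their sum is the characteristic function of a cross. Thus $\one_S$ is a sum of characteristic functions of lines, parabolas and crosses. These sets must be pairwise disjoint, and each of them has $p$ points.
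\end{proof}

\section{Projection functions}\label{sec:projection}

In this section $S$ satisfies \eqref{eq:hyp}. Probabilities and expectations refer to a uniformly chosen $u\in\Fp^d$. We use the Schwartz--Zippel bound: a nonzero polynomial of degree $j$ vanishes at $u$ with probability at most $j/p$.

Let $\mathcal N$ consist of $0$ and of all $u\neq0$ for which $u^\perp$ is non-special. Then
\begin{equation}\label{eq:N}
 \mathbb P(u\in\mathcal N)\ge1-\sigma(S)\ge\frac13+\frac1{\sqrt p}+\frac{22n}p .
\end{equation}

\subsection{Vanishing power sums}

The next lemma is the argument behind the degree bound for projection polynomials in \cite{KS}, written in dimension $d$.

\begin{lemma}\label{lem:power}
Let $J=\lceil p/3+\sqrt p+20n\rceil$. Then $J\le p-2$, and $S$ is $J$-null.
\end{lemma}

\begin{proof}
By \eqref{eq:N} we have $J+1<p\,\mathbb P(u\in\mathcal N)\le p$. Let $1\le j\le J$. The form $\sum_{z\in S}\ip uz^j$ vanishes at $u=0$, and at the other points of $\mathcal N$ it equals $n\sum_{t\in\Fp}t^j=0$. By the Schwartz--Zippel bound it is the zero polynomial. Its coefficients are the sums over $S$ of the monomials of degree $j$, multiplied by multinomial coefficients that are prime to $p$. So all these sums vanish. The constant polynomial has sum $|S|\equiv0\pmod p$.
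\end{proof}

By Theorem~\ref{thm:null}, the set $S$ is a disjoint union of $n$ lines, parabolas and crosses. We call them the \emph{pieces} of $S$.

\subsection{Separating the pieces}

A line parallel to $v$ has constant projection function $1$ whenever $q_P(u):=\ip uv\ne0$. For the other pieces $P$ we define $q_P$, $c_P$ and $b_P$ as follows. For the parabola $\{z+tv+t^2v'\}$ let
\[
 q_P(u)=\ip u{v'},\qquad c_P(u)=\chi(\ip u{v'}),\qquad b_P(u)=\ip uz-\frac{\ip uv^2}{4\ip u{v'}} .
\]
For the cross $X(z;v,v')$ let
\[
 q_P(u)=\ip uv\ip u{v'},\qquad c_P(u)=\frac{\chi(\ip uv)+\chi(\ip u{v'})}2,\qquad b_P(u)=\ip uz .
\]
In both cases a direct count gives
\begin{equation}\label{eq:proj}
 \pi_{u,P}(t)=1+c_P(u)\,\chi(t-b_P(u))\qquad\text{if }q_P(u)\ne0 .
\end{equation}

The sum $\sum_t\chi(t-b)\chi(t-b')$ equals $p-1$ if $b=b'$ and $-1$ otherwise. So any family of fewer than $p$ distinct shifts of $\chi$ has a positive definite Gram matrix, and is linearly independent. Hence, if no $q_P(u)$ vanishes, then
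\begin{equation}\label{eq:criterion}
 u\in\mathcal N\iff\sum_{P:\,b_P(u)=b}c_P(u)=0\quad\text{for every }b\in\Fp ,
\end{equation}
where $P$ runs over the pieces that are not lines.

\begin{lemma}\label{lem:separate}
Let $P$ be a piece that is not a line. There is a set $E_P\subseteq\Fp^d$, closed under scalar multiplication and containing $0$, with the following properties. We have $\mathbb P(u\in E_P)\le5n/p$, no $q_{P'}$ vanishes outside $E_P$, and $c_P(u)=0$ for all $u\in\mathcal N\setminus E_P$.
\end{lemma}

\begin{proof}
Let $P'\ne P$ be another piece that is not a line. At any $u\in\Fp^d$ with $q_P(u)\ne0$, the gradient of the rational function $b_P$ is a point of $P$. For a cross it is the centre, and for a parabola it is the point with parameter $t=-\ip uv/(2\ip u{v'})$. As $P\cap P'=\emptyset$, the rational function $b_P-b_{P'}$ is nonzero. It is homogeneous, and its numerator has degree at most $3$.

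Let $E_P$ be the union of the zero sets of these numerators and of the forms $q_{P'}$ of all pieces, including $P$. Its probability is at most $(3n+2n)/p$. For $u\notin E_P$, the sum in \eqref{eq:criterion} with $b=b_P(u)$ has the single term $c_P(u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a parabola $P$, the number $c_P(u)$ is nonzero outside $E_P$. By \eqref{eq:N} the set $\mathcal N\setminus E_P$ is nonempty, so Lemma~\ref{lem:separate} shows that no piece is a parabola.

Let $P=X(z;v,v')$ and $P'$ be two crosses among the pieces, and write $q=q_P$ and $q'=q_{P'}$. For $u\in\mathcal N\setminus(E_P\cup E_{P'})$, Lemma~\ref{lem:separate} gives $\chi(q(u))=\chi(q'(u))=-1$. Each of $q,q'$ is a product of two independent linear forms, so $\mathbb E\chi(q)=\mathbb E\chi(q')=0$. Using \eqref{eq:N}, we obtain
\[
 \frac13+\frac1{\sqrt p}<\mathbb E\,\frac{(1-\chi(q))(1-\chi(q'))}4=\frac{1+\mathbb E\chi(qq')}4 .
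\]
In particular,
\begin{equation}\label{eq:corr}
 \mathbb E\chi(qq')>\frac4{\sqrt p}.
\end{equation}

Suppose that $qq'$ has a linear factor of multiplicity one. Take this factor as the coordinate $u_1$, and fix the other coordinates. With probability at least $1-3/p$, none of the other three factors vanishes at $u_1=0$. In that case $qq'$ is a polynomial in $u_1$ of degree at most $4$ with a simple root. By Weil's bound \cite[Theorem~5.41]{LN}, its character sum has absolute value at most $3\sqrt p$. Hence $\mathbb E\chi(qq')\le3/\sqrt p+3/p$, which contradicts \eqref{eq:corr}.

So $q'=\gamma q$ for some $\gamma\in\Fp^\times$, and $\chi(\gamma)=1$ by \eqref{eq:corr}. This means that $P'=X(z';av,a'v')$ with $\chi(a)=\chi(a')$. Then $P'=X(z';av,av')$, which is a homothetic copy of $P$.

It remains to estimate $\sigma(S)$. If all pieces are lines, then $u^\perp$ can be special only if $u$ is orthogonal to one of them. This gives $\sigma(S)\le n/p$. Now let $P$ be a cross among the pieces, and let $u\notin E_P$. If $\chi(q_P(u))=-1$, then every piece has constant projection function, so $u\in\mathcal N$. If $\chi(q_P(u))=1$, then $u\notin\mathcal N$ by Lemma~\ref{lem:separate}. Each sign occurs for at most half of the directions, and $E_P$ accounts for a proportion at most $5n/p$ of them. Hence both $\sigma(S)$ and $1-\sigma(S)$ are at most $1/2+5n/p$. \qed

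\subsection{Proof of Corollary~\ref{cor:plane}}

Since $\sigma(S)=k/(p+1)\le k/p$, Theorem~\ref{thm:main} applies. Disjoint lines in the plane are parallel, so we may assume that some piece is a cross. Choose coordinates so that all crosses are translates of
\[
 X=X\bigl(0;(1,0),(0,1)\bigr)\qquad\text{or of}\qquad\nu X,
\]
where $\nu$ is a non-square. Both $X$ and $\nu X$ have the same set $\mathcal D$ of special directions. It consists of the two axes and the directions $u^\perp$ with $\chi(u_1u_2)=1$, so $|\mathcal D|=(p+3)/2$.

A line whose direction is not in $\mathcal D$ meets every cross. So the common direction of the lines among the pieces, if there are any, belongs to $\mathcal D$. It follows that every direction outside $\mathcal D$ is non-special for $S$, and $k\le(p+3)/2$.

The two axes and the direction of the lines are special, since each of them has a line with more than $n$ points of $S$. In the other directions of $\mathcal D$, the numbers $c_P(u)$ are $\pm1$, with opposite signs for the two kinds of crosses. By \eqref{eq:criterion}, such a direction is non-special exactly if each of its lines contains equally many centres of the two kinds. Fix a centre of the more frequent kind. Every non-special direction in $\mathcal D$ joins it to a centre of the other kind, and there are at most $n/2$ of those. Thus $k\ge(p+3-n)/2$. \qed

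\section{Examples and open problems}\label{sec:examples}

We keep the notation $X$, $\nu$ and $\mathcal D$ from the last proof.

Both bounds in Corollary~\ref{cor:plane} can be attained. For $n<p$, any $n$ translates of $X$ along a direction outside $\mathcal D$ are disjoint, and their union has exactly $(p+3)/2$ special directions. For the lower bound let $n=2$ and $p\geq5$, and choose $a,b$ with $\chi(-ab)=1$. The crosses $X$ and $(a,b)+\nu X$ could meet only at $(a,0)$ or $(0,b)$, and either possibility would give $\chi(-ab)=-1$. So they are disjoint. By \eqref{eq:criterion}, the direction of $(a,b)$ is the only member of $\mathcal D$ that is non-special for their union. Hence the union has $(p+1)/2$ special directions.

The constant $2/3$ in Theorem~\ref{thm:main} cannot be increased for any $n$. Let $p\equiv1\pmod3$ and let $H$ be the group of nonzero cubes. Megyesi's set \cite{redei}
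\[
 R=\{(0,0)\}\cup\{(x,0):x\in H\}\cup\{(0,y):y\in\Fp^\times\setminus H\}
\]
has $p$ points, and its non-special directions are those with slope in $H$. Let $T$ consist of $n<p$ points of a line with slope in $H$. Then $\one_{R+T}=\one_R*\one_T$, and $\widehat{\one_T}$ has no zeros. So $R+T$ has $np$ points and exactly $2(p-1)/3+2$ special directions. The constant $1/3$ in Theorem~\ref{thm:null} is also sharp, because the graph of $x^3$ is $\lfloor(p-2)/3\rfloor$-null.

Finally, the triangle of Kiss and Somlai has $n=(p-1)/2$ and three special directions. Hence the term $22n/p$ in \eqref{eq:hyp} cannot be replaced by $cn/p$ with $c<4/3$. We have not tried to optimize the constant $22$.

Two problems remain. The first concerns the range beyond $2/3$, where cubic curves appear and Lemma~\ref{lem:twovalued} fails.

\begin{problem}
Fix $\varepsilon>0$. Classify the subsets of $\Fp^2$ with $\sigma(S)\le1-\varepsilon$ whose density is sufficiently small in terms of $\varepsilon$.
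\end{problem}

The second concerns dense sets. These need not lie on a curve of small degree, so our method does not apply to them.

\begin{question}
Is there a constant $c>0$ such that every subset of $\Fp^2$ has at most three or at least $cp$ special directions?
\end{question}

\end{document}
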